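```latex
\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title[Geodesically equivalent Weyl structures]
{Geodesically equivalent Weyl structures, conformal products and
projective transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pairs of Weyl structures with the same unparametrized
geodesics, in Riemannian signature in dimension $n\ge3$ and in every
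signature in dimension $n\ge4$. The two Faraday forms always agree.
Apart from pairs of metrics and pairs with the same connection, all
solutions come from conformal products with a one-dimensional factor.
As applications, we extend the projective Lichnerowicz--Obata theorem to
compact Weyl manifolds of dimension $n\ge3$, and show that a non-closed
Einstein--Weyl connection of Riemannian signature is determined by its
geodesics.

\bigskip
\noindent
2020 {\it Mathematics Subject Classification}: 53B10, 53C18, 53C22.

\medskip
\noindent{\it Keywords:} Weyl structures, geodesic equivalence, conformal
products, Faraday form, projective transformations.
\end{abstract}

\maketitle

\section{Introduction}

A {\em Weyl structure} on a manifold $M^n$ is a conformal class $c$
together with a torsion-free connection $D$ preserving it. Lengths
transported by $D$ may depend on the path, and this dependence is measured
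by a 2-form $F$, the {\em Faraday form}. When $F=0$ the structure is called
{\em closed}, and $D$ is locally the Levi-Civita connection of a metric in
$c$.

Weyl \cite{W} proved that $D$ can be recovered from its unparametrized
geodesics, provided $c$ is known. This fact underlies the description of
space-time by light rays and free fall \cite{EPS,MS}. We ask what happens
when only the geodesics are known: which pairs $(c,D)$, $(c',D')$ have the
same unparametrized geodesics? For metrics this is Beltrami's problem. It
was solved by Levi-Civita \cite{LC} in Riemannian signature, and by
Bolsinov and Matveev \cite{BoM} in general. For Weyl structures on surfaces
there is no local rigidity, since by Mettler \cite{Me1} every projective
surface is locally obtained from a Weyl structure. The remaining case,
that of non-closed structures in dimension $n\ge3$, is the subject of this
paper.

Our method comes from the work of Belgun and Moroianu \cite{BM} on
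Weyl-parallel forms. They use the fact that the curvature of $D$ fails to
be symmetric by pairs, with a defect linear in $F$. Comparing this defect
with the Ricci identity for a parallel form, they show that non-closed
solutions essentially have to be {\em conformal products}, {\em i.e.} Weyl
structures with reducible holonomy. The endomorphism $L$ relating $c$ to
$c'$ is not parallel, and it is only defined up to a function.
Nevertheless, on suitable pairs of vectors the unknown derivatives drop out
of its Ricci identity, and the same comparison can be made.

In Section 3 we deduce that $F'=F$, and that $L$ satisfies a quadratic
equation wherever $F\neq0$. In Section 4 we obtain the classification
(Theorem \ref{main}), for $n\ge4$ in every signature and for $n=3$ in
Riemannian signature. Either both structures are closed, or $D'=D$, or near
a generic point where $D'\ne D$ they are given by the metrics
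\begin{equation}\label{nf}
g=e^{2u}dt^2+f\,h,\qquad
\bar g=\frac{e^{2u}}{(1+f)^2}\,dt^2+\frac{f}{1+f}\,h,
\end{equation}
both with Lee form $-d_yu$. Here $f=f(t)$, $h$ is a metric in the variables
$y=(y_1,\dots,y_{n-1})$, and $u=u(t,y)$ is arbitrary. Thus only one of
Levi-Civita's families has a non-closed deformation. In particular, a
non-closed Weyl structure never has the geodesics of a metric.

Section 5 deals with compact manifolds of Riemannian signature. Matveev
\cite{Ma} proved the projective Lichnerowicz--Obata conjecture: projective
vector fields are affine, unless the metric has constant positive
curvature. We show that the same holds for all compact Weyl manifolds of
dimension $n\ge3$, and that in the non-closed case {\em every} projective
transformation is affine (Theorem \ref{lich}). Section 6 contains examples
and a rigidity statement for Einstein--Weyl structures. One example shows
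that the classification is false in Lorentzian dimension 3.

\smallskip

The closest earlier results known to us are the following. Mettler
\cite{Me2} proved that on a closed oriented surface of negative Euler
characteristic a Weyl structure is determined by its geodesics. Dunajski
and Eastwood \cite{DE} studied when the geodesics of a three-dimensional
Einstein--Weyl structure are those of a metric. Makhmali \cite{Mk} extended
Beltrami's theorem to Weyl structures in dimension $n\ge3$, which is the
case where the common projective structure is flat. The case $D'=D$ is a
question about holonomy, for which we refer to \cite{BM,Gr,Di}. Several of
our tools are adapted from the theory of geodesically equivalent metrics,
and are credited where they appear.

Two questions are left open:
\begin{enumerate}
\item What are all the equivalent pairs in Lorentzian dimension 3?
\item Does Theorem \ref{lich} hold in indefinite signature?
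\end{enumerate}

\section{Preliminaries}

All objects are smooth, and $M$ is connected of dimension $n\ge3$. A
conformal class $c$ is the class of a pseudo-Riemannian metric
$g=\la\cdot,\cdot\ra$ modulo multiplication by nowhere vanishing functions.
If $c$ is definite, we take $g$ positive. A Weyl structure satisfies
$Dg=-2\theta\otimes g$, where $\theta$ is its {\em Lee form} with respect
to $g$. Equivalently, $D=\nabla^g+\tilde\theta$, with
$$\tilde\theta_XY:=\theta(X)Y+\theta(Y)X-\la X,Y\ra\theta^\sharp .$$
The Faraday form $F=d\theta$ does not depend on $g$. We call $D$ {\em
exact} if $\theta$ is exact, {\em i.e.} if $c$ contains a $D$-parallel
metric.

The curvature of $D$ has the form $R_{X,Y}=F(X,Y)\Id+R^0_{X,Y}$ with
$R^0_{X,Y}$ skew-adjoint. Writing $R^0(X,Y,Z,T)=\la R^0_{X,Y}Z,T\ra$, we
have
\begin{equation}\label{pair}
\begin{split}
R^0(X,Y,Z,T)-R^0(Z,T,X,Y)={}&F(X,Z)\la Y,T\ra+F(Y,T)\la X,Z\ra\\
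&-F(X,T)\la Y,Z\ra-F(Y,Z)\la X,T\ra ,
\end{split}
\end{equation}
see \cite[Section 2]{BM}. This holds in every signature: expanding the
curvature of $\nabla^g+\tilde\theta$ shows that $R^0$ is the sum of an
algebraic curvature tensor and half the right hand side.

We call two Weyl structures {\em equivalent} if they have the same
unparametrized geodesics. This means that, for some 1-form $\psi$,
\begin{equation}\label{proj}
D'_XY=D_XY+\psi(X)Y+\psi(Y)X .
\end{equation}
For a vector $X$ and a 1-form $\lambda$, let $X\odot\lambda$ be the
self-adjoint endomorphism
$Y\mapsto\lambda(Y)X+\la X,Y\ra\lambda^\sharp$. This operation depends only
on $c$ and is $D$-parallel.

\begin{lem}\label{basic}
Let $(c,D)$ and $(c',D')$ be equivalent. Choose metrics $g\in c$ and
$g'=g(L^{-1}\cdot,\cdot)\in c'$, with Lee forms $\theta$ and $\theta'$.
Then
\begin{equation}\label{tw}
D_XL=\alpha(X)L+X\odot\lambda ,
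\end{equation}
where $\lambda=-\psi\circ L$ and $\alpha=2(\theta'-\theta-\psi)$. Moreover,
\begin{equation}\label{alpha}
(n+1)\alpha=2(\theta'-\theta)+d\log|\det L| .
\end{equation}
Conversely, every invertible self-adjoint solution of \eqref{tw} defines in
this way a Weyl structure equivalent to $(c,D)$.
\end{lem}

\begin{proof}
By \eqref{proj}, the equation $D'g'=-2\theta'\otimes g'$, evaluated on
$(X,LY,LZ)$, reads
$$\la (D_XL)Y,Z\ra=2(\theta'-\theta-\psi)(X)\la LY,Z\ra
-\psi(LY)\la X,Z\ra-\psi(LZ)\la X,Y\ra .$$
This gives \eqref{tw} and the converse. Composing \eqref{tw} with $L^{-1}$
and taking the trace yields $d\log|\det L|=n\alpha-2\psi$, whence
\eqref{alpha}.
\end{proof}

Replacing $L$ by $e^{-w}L$ changes $\alpha$ into $\alpha-dw$. So if
$\alpha$ is exact, we may assume that
\begin{equation}\label{E}
D_XL=X\odot\lambda ,
\end{equation}
and we then say that $(c',D')$ is {\em given by} $L$. We denote by
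$\Sol=\Sol(c,D)$ the vector space of all self-adjoint solutions of
\eqref{E}, invertible or not. It contains $\Id$. For $L\in\Sol$ one has
$2\lambda=d\tr L$.

\begin{rem}\label{gauge}
If $(c',D')$ is given by $L$, then $\psi=-\frac12d\log|\det L|$. Hence the
Lee form of $D'$ with respect to $g'/\det L$ is $\theta$. Also, $D'=D$ if
and only if $\lambda=0$, that is, if and only if $\tr L$ is constant.
\end{rem}

For Levi-Civita connections, \eqref{E} is Sinyukov's equation \cite{Si}.
The rest of this section extends some of its standard properties
\cite{Si,EM,BKM,MT}. Recall that a self-adjoint endomorphism of a complex
quadratic space is an orthogonal sum of Jordan blocks. The Jordan type of
$L$ is locally constant on a dense open set $M^\circ$, on which the
eigenvalues are smooth.

\begin{lem}\label{eig}
Let $L$ be a self-adjoint solution of \eqref{tw}. At a point of $M^\circ$,
let $P$ be the projection onto a Jordan block of such a decomposition, with
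size $m$ and eigenvalue $\rho$. Then
$m(d\rho-\rho\,\alpha)=2\lambda\circ P$. In particular,
$d\rho=\rho\,\alpha$ if $\rho$ occurs in two different blocks.
\end{lem}

\begin{proof}
In a smooth Jordan frame we see that
$D_XL=[A,L]+\sum_\sigma d\sigma(X)P_\sigma$ for some endomorphism $A$,
where the $P_\sigma$ are the projections onto the generalized eigenspaces.
Since $P$ commutes with $L$, we get $\tr(PD_XL)=m\,d\rho(X)$. By
\eqref{tw}, this trace equals $m\rho\,\alpha(X)+2\lambda(PX)$. For the last
claim, note that a 1-form supported on each of two different blocks is
zero.
\end{proof}

Put $G:=d\alpha$ and $N(X,Y):=(D_X\lambda)(Y)-\alpha(X)\lambda(Y)$.
Differentiating \eqref{tw} and skew-symmetrizing gives
$$[R_{X,Y},L]=G(X,Y)L+Y\odot N(X,\cdot)-X\odot N(Y,\cdot).$$
Evaluating the quadratic forms of both sides on a vector $v$, we obtain
\begin{equation}\label{ric}
R^0(X,Y,Lv,v)=\tfrac12G(X,Y)\la Lv,v\ra+N(X,v)\la Y,v\ra-N(Y,v)\la X,v\ra .
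\end{equation}
For $L\in\Sol$ we have $G=0$, and $N=D\lambda$ is symmetric.

\begin{lem}\label{finite}
Let $L\in\Sol$. At a point where $L$ vanishes, $N$ is a multiple of $g$. If
$L$, $\lambda$ and $N$ vanish at one point, then $L\equiv0$.
\end{lem}

\begin{proof}
The expression $N(X,v)\la Y,v\ra-N(Y,v)\la X,v\ra$ vanishes identically
only if $N$ is a multiple of $g$. So \eqref{ric} gives $N=\mu g+E(L)$,
where $\mu$ is a function and $E$ is a linear bundle map built from the
curvature. Substituting this into
\begin{equation}\label{ricl}
(D_XN)(Y,Z)-(D_YN)(X,Z)=-\lambda(R_{X,Y}Z)
\end{equation}
expresses $d\mu$ linearly in terms of $(L,\lambda,\mu)$. This triple
therefore satisfies a homogeneous linear ODE along every curve.
\end{proof}

The next lemma is the Weyl version of the integrals of Matveev and Topalov
\cite{MT}. We write $\adj$ for the adjugate.

\begin{lem}\label{int}
Let $L\in\Sol$.
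\begin{enumerate}
\item Along a non-null geodesic with velocity $X$, the polynomial
$$I(t):=\la\adj(t-L)X,X\ra/\la X,X\ra$$
is constant.
\item If a polynomial $\pi(t)$ with constant coefficients divides
$\adj(t-L)$ on a non-empty open set, then it does so on all of $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Work on a compact arc with $t$ large, and put $A=(t-L)^{-1}$. Then
$D_XA=A(X\odot\lambda)A$, so the function $J=\la AX,X\ra/\la X,X\ra$
satisfies $\dot J=2\lambda(AX)J$. The derivative of $\log\det(t-L)$ is
$-2\lambda(AX)$. Hence $I=J\det(t-L)$ is constant.

(2) Let $O$ be the interior of the set where $\pi$ divides $\adj(t-L)$, and
let $B$ be a geodesically convex open set meeting $O$. For $z\in B$, the
non-null vectors $X\in T_zM$ whose geodesics meet $O$ contain a non-empty
open set. By (1), $\pi$ divides $\la\adj(t-L_z)X,X\ra$ for these $X$, hence
for all $X$. So $B\subset O$, and $O$ is closed.
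\end{proof}

\section{The Faraday form}

The following identity contains neither the curvature tensor nor $N$.

\begin{lem}\label{key}
Let $L$ be a self-adjoint solution of \eqref{tw}, and let
$u,v\in T_xM\otimes\C$ satisfy $\la u,v\ra=\la Lu,v\ra=0$. Then
\begin{equation}\label{K}
G(Lu,u)\la Lv,v\ra-G(Lv,v)\la Lu,u\ra=2F(u,v)\la Lu,Lv\ra .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{ric} extends to complex vectors. With $X=Lu$ and $Y=u$ it
gives $2R^0(Lu,u,Lv,v)=G(Lu,u)\la Lv,v\ra$. The same holds with $u$ and $v$
exchanged. By \eqref{pair},
$$R^0(Lu,u,Lv,v)-R^0(Lv,v,Lu,u)=F(u,v)\la Lu,Lv\ra ,$$
and the claim follows.
\end{proof}

\begin{prop}\label{same}
Assume that $n\ge4$ or that $c$ is definite. If $(c',D')$ is equivalent to
$(c,D)$, then $d\alpha=0$ and $F'=F$.
\end{prop}

\begin{proof}
By \eqref{alpha} we have $(n+1)G=2(F'-F)$, so it suffices to prove that
$G=0$ at each $x\in M^\circ$. If some eigenvalue $\rho$ occurs in two
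Jordan blocks, then $\alpha=d\rho/\rho$ near $x$ by Lemma \ref{eig}, and we
are done. We may thus assume that $L$ has a cyclic vector at $x$.

If $c$ is definite, take an orthonormal basis of eigenvectors. For three
different basis vectors $X,Y,v$, equation \eqref{ric} reduces to
$G(X,Y)\la Lv,v\ra=0$. As $n\ge3$ and $L$ is invertible, $G=0$.

Now let $n\ge4$, and let $\chi$ be the characteristic polynomial of $L$ at
$x$. A cyclic vector identifies $T_xM\otimes\C$ with the algebra
$\mathcal A=\C[t]/(\chi)$, in such a way that $L$ is multiplication by $t$.
Let $\ell(w)$ be the coefficient of $t^{n-1}$ in the representative of
$w\in\mathcal A$ of degree less than $n$. The pairing $\ell(uv)$ is
non-degenerate. Since $L$ is self-adjoint, $\la u,v\ra=\ell(auv)$ for some
unit $a\in\mathcal A$. Units of $\mathcal A$ are squares, so after changing
the cyclic vector we have $\la u,v\ra=\ell(uv)$.

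Consider the quadratic forms $p(u):=G(Lu,u)$ and $q(u):=\la Lu,u\ra$. If
$u$ is a unit, then $\la L^ku,u^{-1}\ra=\ell(t^k)=0$ for $k=0,1,2$, because
$n\ge4$. Applying \eqref{K} with $v=u^{-1}$ gives
\begin{equation}\label{inv}
p(u)\,q(u^{-1})=p(u^{-1})\,q(u).
\end{equation}

The form $q$ is non-degenerate, so the cone $Q=\{q=0\}$ is irreducible. It
contains $1$. We claim that $q(u^{-1})$ does not vanish identically on the
units of $Q$. Since $\ell(t)=0$, we have
$$q(u)+q(u^{-1})=q(u-u^{-1}).$$
The restriction of $q$ to $T_1Q$ has rank $n-2>0$, so there is a curve
$u=1+\varepsilon w+O(\varepsilon^2)$ in $Q$ with $q(w)\ne0$. Along it,
$q(u^{-1})=4\varepsilon^2q(w)+O(\varepsilon^3)$, which proves the claim.

By \eqref{inv}, $p$ vanishes on a Zariski dense subset of $Q$, so
$p=\kappa q$ for some $\kappa\in\C$. Viewing $G$ as a skew-adjoint
endomorphism, this says that $GL-LG=2\kappa L$. Multiplying by $L^{-1}$ and
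taking the trace gives $\kappa=0$. Thus $G$ commutes with the cyclic
endomorphism $L$, so it is a polynomial in $L$. It is then both
self-adjoint and skew-adjoint, and $G=0$.
\end{proof}

\begin{prop}\label{quad}
Let $L\in\Sol$, in any signature. At every point where $F\ne0$, the minimal
polynomial of $L$ has degree at most $2$.
\end{prop}

\begin{proof}
Suppose that the degree is at least $3$ at $x$, and work in
$T_xM\otimes\C$. For generic $v$, the vectors $v,Lv,L^2v$ are independent.
By \eqref{K} with $G=0$, the product $F(u,v)\la u,L^2v\ra$ vanishes for all
$u\in\{v,Lv\}^\perp$. The second factor is a non-zero linear form on this
subspace, so the first one is zero. Viewing $F$ as an endomorphism, we get
$Fv\wedge v\wedge Lv=0$ for generic $v$, and hence for all $v$.

Let $v$ be null with $\la Lv,v\ra\ne0$. Then $v$ and $Lv$ are independent,
so $Fv=av+bLv$, and $\la Fv,v\ra=0$ forces $b=0$. Such vectors are dense in
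the null cone, because the cone is irreducible and $L$ is not scalar. So
the null cone lies in a single eigenspace of $F$. Therefore $F$ is scalar,
and being skew-adjoint it vanishes at $x$.
\end{proof}

\section{The classification}

A Weyl structure preserving two complementary orthogonal distributions is
locally the {\em adapted} Weyl structure of a conformal product
\cite[Theorem 4.3]{BM}. We first relate conformal products with a
one-dimensional factor to the solutions of \eqref{E} of rank one.

\begin{prop}\label{rank}
Let $P$ be the orthogonal projection onto a non-null line field, and let
$f$ be a nowhere vanishing function. The following are equivalent:
\begin{enumerate}
\item $fP\in\Sol$.
\item $df$ vanishes on $\ker P$, and the Weyl structure
$D^\circ:=D-\tilde\kappa$, where $\kappa:=df/(2f)$, satisfies
$D^\circ P=0$.
\item Locally there are coordinates $(t,y)$ such that $\partial_t$ spans
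the line field, $f=f(t)$, and $c$ contains a metric
$g=e^{2u(t,y)}dt^2+f(t)h(y)$ with Lee form $\theta=-d_yu$.
\end{enumerate}
In this case, if $f\ne-1$, the structure given by $\Id+fP$ has the metric
$\bar g$ of \eqref{nf}, with the same Lee form $\theta$.
\end{prop}

\begin{proof}
Condition (1) reads $df(X)P+fD_XP=X\odot\lambda$ with
$\lambda=\frac12df$. The quadratic form of the left hand side vanishes on
$\ker P$, so (1) implies $\lambda|_{\ker P}=0$. Assuming the latter, we
have $PX\odot\lambda=df(X)P$, and (1) becomes
$D_XP=(X-PX)\odot\kappa$. The right hand side equals $[\tilde\kappa_X,P]$.
So (1) and (2) are equivalent.

Assume (2). Both distributions are integrable, so we have coordinates
$(t,y)$ adapted to them, and $f=f(t)$. The vector
$D^\circ_{\partial_t}\partial_{y_i}=D^\circ_{\partial_{y_i}}\partial_t$
lies in both distributions, so it is zero. If $\theta^\circ$ is the Lee
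form of $D^\circ$ with respect to some $g\in c$, it follows that
\begin{equation}\label{cp}
\partial_tg_{ij}=-2\theta^\circ(\partial_t)g_{ij},\qquad
\partial_{y_i}g_{tt}=-2\theta^\circ(\partial_{y_i})g_{tt}.
\end{equation}
By the first equation, $(g_{ij})$ is a multiple of a matrix independent of
$t$. We can thus rescale $g$ to the form in (3). Then \eqref{cp} gives
$\theta^\circ=-\kappa-d_yu$, so $\theta=-d_yu$.

Conversely, (3) implies \eqref{cp}. By the Koszul formula, \eqref{cp} says
that both foliations are totally geodesic for $D^\circ$, and this gives
$D^\circ P=0$. The last claim follows from Remark \ref{gauge}, since
$\det(\Id+fP)=1+f$.
\end{proof}

In (3) we have $F=-dt\wedge d_y(\partial_tu)$, so $D$ is non-closed for
generic $u$. We can now show that there are no other non-closed examples
with $D'\ne D$.

\begin{thm}\label{main}
Let $(c,D)$ and $(c',D')$ be Weyl structures with the same unparametrized
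geodesics on a connected manifold $M^n$. Assume that $n\ge4$, or that $n=3$
and $c$ is definite. Then $F'=F$, and one of the following holds:
\begin{enumerate}
\item $D$ and $D'$ are closed. Locally they are the Levi-Civita connections
of two geodesically equivalent metrics, so \cite{LC,BoM} apply.
\item $D'=D$ is not closed, and $c'$ is locally given by a $D$-parallel
endomorphism whose minimal polynomial has degree at most $2$. If $c$ is
definite and $c'\ne c$, then $D$ is locally the adapted Weyl structure of a
conformal product, and $c'$ is obtained by rescaling one factor by a
constant.
\item $D$ is not closed, and $(c',D')$ is given on $M$ by $\Id+K$, where
$K\in\Sol$ has rank at most one and non-constant trace $f$. Near every
point where $f\ne0$, the pair has the form \eqref{nf}. These points are
dense in the set where $D'\ne D$.
\end{enumerate}
Conversely, \eqref{nf} defines an equivalent pair for every $u(t,y)$, every
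metric $h(y)$ and every function $f(t)$ omitting the values $0$ and $-1$.
\end{thm}

\begin{proof}
The converse is contained in Proposition \ref{rank}. By Proposition
\ref{same} we have $F'=F$, so if $F\equiv0$ we are in case 1. Assume that
$F\not\equiv0$. Since $\alpha$ is closed, on the universal cover $\tilde M$
the structure $(c',D')$ is given by a solution $L$ of \eqref{E}. Deck
transformations multiply $L$ by constants.

If $D'=D$, then $L$ is parallel, and its minimal polynomial has degree at
most $2$ by Proposition \ref{quad}. If moreover $c$ is definite and
$c'\neq c$, then $L$ has two constant eigenvalues with parallel orthogonal
eigenspaces, and \cite[Theorem 4.3]{BM} applies. This is case 2.

Assume from now on that $D'\ne D$, so that $\tr L$ is not constant. Choose
a connected open set $O\subset\tilde M$ on which $F\ne0$ and the Jordan
type of $L$ is constant. If $L$ were scalar on $O$, it would be constant on
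$O$ by Lemma \ref{eig}, and then on $\tilde M$ by Lemma \ref{finite}. So by
Proposition \ref{quad} the minimal polynomial $m$ of $L$ is quadratic on
$O$. Put $\chi(t)=\det(t-L)$ and $\pi=\chi/m$. Every root of $\pi$ occurs
in at least two Jordan blocks, so $\pi$ has constant coefficients on $O$ by
Lemma \ref{eig}. Moreover, $\pi$ divides $\adj(t-L)=\chi(t)(t-L)^{-1}$ on
$O$, and hence on $\tilde M$ by Lemma \ref{int}.

It follows that at every point of $\tilde M$ the quotient $m:=\chi/\pi$ is
a monic quadratic polynomial, and that $m(t)(t-L)^{-1}$ is polynomial in
$t$. Thus $m(L)=0$. The roots of $\pi$ are eigenvalues of $L$, so they are
roots of $m$. If $\pi$ had two different roots, then $m$, $\chi$ and
$\tr L$ would be constant. Hence $\pi=(t-\rho)^{n-2}$ for a real constant
$\rho\ne0$. After dividing $L$ by $\rho$, we have
$$m=(t-1)(t-1-f),\qquad \chi=(t-1)^{n-1}(t-1-f),$$
where $f:=\tr K$ and $K:=L-\Id$.

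Where $f\ne0$, the endomorphism $K$ is diagonalizable of rank one. So its
rank is at most one on the closure $C$ of $\{f\ne0\}$, which is not empty.
Given $x\notin C$, follow a path from $x$ until it first meets $C$. Along
this arc $df=0$, so $K$ is parallel, and its rank at $x$ is also at most
one.

The only eigenvalue of $L$ of multiplicity at least $n-1$ is $1$. Hence
deck transformations preserve $L$, and $K$ descends to $M$. Where $f\ne0$
we have $K=fP$ as in Proposition \ref{rank}, which gives \eqref{nf}.
Finally, $D'\ne D$ exactly where $df\ne0$, and $\{f\ne0\}$ is dense in that
set.
\end{proof}

\begin{cor}
Under the same assumptions on $n$ and $c$, a Weyl structure having locally
the geodesics of a pseudo-Riemannian metric is closed.
\end{cor}

For a flat metric, Beltrami's theorem then shows that $D$ is locally the
Levi-Civita connection of a metric of constant curvature ({\em cf.}
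\cite{Mk}). In definite signature, case 3 can be described further.

\begin{prop}\label{pencil}
Let $c$ be definite, and let $K\in\Sol$ be non-zero, of rank at most one,
with trace $f$.
\begin{enumerate}
\item At each zero of $f$, we have $df=0$ and $N$ is a non-zero multiple of
$g$. Hence the zeros of $f$ are isolated, and $f$ does not change sign.
\item If $D$ is not closed, then $\Sol$ is spanned by $\Id$ and $K$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $f(x)=0$ then $K(x)=0$. So $D_XK=X\odot\lambda$ at $x$ is a limit of
endomorphisms of rank at most one, for every $X$. This forces
$\lambda(x)=0$. By Lemma \ref{finite}, the Hessian $2N$ of $f$ at $x$ is a
non-zero multiple of $g$. The complement of a discrete set in $M$ is
connected, so $f$ has constant sign on it.

(2) Let $L\in\Sol$. We work on a connected open set where $F\ne0$ and
$K\ne0$, with a unit vector field $e$ spanning the image of $K$. By
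Proposition \ref{quad}, $L+sK$ has at most two eigenvalues for each
$s\in\R$. As $s\to\infty$, one eigenvalue is unbounded. The other $n-1$,
which must then be equal, tend to the eigenvalues of the compression of $L$
to $e^\perp$. This compression is therefore scalar, and
$$L=\rho\,\Id+\tau K+b\odot e^\flat\qquad\text{with } b\perp e.$$
If $b\ne0$, then $L-\rho\,\Id$ has a positive, a negative and a zero
eigenvalue. So $b=0$.

Now \eqref{E} gives $d\rho(X)\Id+d\tau(X)K=X\odot\nu$ for some 1-form
$\nu$. Evaluating on a vector orthogonal to $X$ and $e$ shows that
$d\rho=0$. Then $X\odot\nu$ has rank at most one for all $X$, so $\nu=0$
and $d\tau=0$. By Lemma \ref{finite}, $L=\rho\,\Id+\tau K$ on $M$, with
$\rho$ and $\tau$ constant.
\end{proof}

\section{Projective transformations}

In this section $M$ is compact and $c$ is definite. A diffeomorphism
$\varphi$ is {\em projective} if $\varphi^*(c,D)$ is equivalent to $(c,D)$,
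and {\em affine} if $\varphi^*D=D$. As in the Riemannian case \cite{Ma,Z},
we use the action of projective transformations on pencils of solutions.
For $s>-1$, put
$$m_s(t):=\frac{(1+s)t}{1+st}.$$
These homographies form a group, with $1+s$ as multiplicative parameter.
For $s<0$, the iterates of $m_s$ tend to $0$ on $[0,1)$.

\begin{lem}\label{mob}
Suppose that $\Sol$ is spanned by $\Id$ and a non-parallel $L$, whose
smallest and largest eigenvalues over $M$ are $0$ and $1$. Let $\varphi$ be
projective, with $\varphi^*(c,D)$ given by a positive definite $A\in\Sol$.
Then $\varphi^*L=m(L)$ for a homography $m$ preserving $[0,1]$. If
$m(0)=0$, then $m=m_s$ for some $s$, and $s\ne0$ unless $\varphi$ is
affine.
\end{lem}

\begin{proof}
Up to a constant, $A=\Id+sL$ with $s>-1$. Let $B\in\Sol$ be positive
definite. The metrics $g(A^{-1}\cdot,\cdot)$ and $g(B^{-1}\cdot,\cdot)$ are
related by the endomorphism $BA^{-1}$. The form
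$\alpha=2(\theta'-\theta-\psi)$ is additive under composition of
equivalences, so it vanishes for this pair. Hence
$\Sol A^{-1}\subset\Sol(\varphi^*(c,D))=\varphi^*\Sol$, and equality holds
by dimension.

Thus $\varphi^*L=m(L)$, where $m$ is a homography with denominator $1+st$.
It is monotone on $[0,1]$, and the extreme eigenvalues of $\varphi^*L$ are
again $0$ and $1$, so $m$ preserves $[0,1]$. If $m(0)=0$, this gives
$m=m_s$. If $s=0$, then $A=\Id$ and $\varphi$ is affine.
\end{proof}

The next proof uses the classical fact that invariant curvature tensors
vanish near a contracting fixed point ({\em cf.} \cite{NO}).

\begin{prop}\label{pole}
Let $K\in\Sol$ have rank at most one and non-constant trace
$f:M\to[0,1]$. If a projective transformation $\varphi$ satisfies
$f\circ\varphi=m_s\circ f$ with $s\ne0$, then $D$ is exact.
\end{prop}

\begin{proof}
Replacing $\varphi$ by its inverse if necessary, we assume that $s<0$. Then
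$f\circ\varphi^j\to0$ on the non-empty open set $O=\{f<1\}$. By compactness
and Proposition \ref{pencil}, the set $Z=\{f=0\}$ is non-empty and finite.
After passing to a power of $\varphi$, each $x\in Z$ is fixed. The Hessian
of $f$ at $x$ is a non-zero multiple of $g$, and $\varphi^*$ multiplies it
by $1+s$. So $d\varphi_x$ is a similarity of ratio $r=\sqrt{1+s}<1$.

Every orbit in $O$ thus converges to a point of $Z$. Along it, for each
small $\delta>0$, we have $\|d\varphi^j\|=O((r+\delta)^j)$ and
$\|(d\varphi^j)^{-1}\|=O((r-\delta)^{-j})$. The 2-form $F$ is
$\varphi$-invariant by Proposition \ref{same}. The projective Weyl tensor
of $D$, which has type $(1,3)$, is invariant too. By the estimates, both
vanish on $O$. By Beltrami's theorem, $D$ is locally on $O$ the Levi-Civita
connection of a metric $g$ of constant curvature $k$.

For such a metric, \eqref{ric} applied to $K$ gives
$N+k\,g(K\cdot,\cdot)=\mu g$ for some function $\mu$, and \eqref{ricl}
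gives $d\mu=-2k\lambda$. Let $S:=\Ric^D/(n-1)$. This tensor is smooth on
$M$, and locally on $O$ it equals $kg$. We obtain
\begin{equation}\label{gt}
(D_XN)(Y,T)=-2\lambda(X)S(Y,T)-\lambda(Y)S(X,T)-\lambda(T)S(X,Y)
\end{equation}
on $O$, and by continuity on $\bar O$.

Suppose that $\bar O\ne M$. On $M\setminus\bar O$ we have $f=1$, so
$\lambda$ and $N$ vanish on the closure of this set. Follow a path from
$x\in Z$ until it first meets that closure. The arc lies in $\bar O$, so
along it $(\lambda,N)$ solves the linear ODE formed by $D\lambda=N$ and
\eqref{gt}. This solution vanishes at the end point, which contradicts
$N(x)\ne0$.

Hence $\bar O=M$, and $S$ is everywhere parallel and proportional to $g$.
If $S\ne0$, it is a parallel metric in $c$. If $S=0$, then $N$ is parallel
by \eqref{gt}, and it is a non-zero multiple of $g$ at $x$, hence
everywhere. In both cases $D$ is exact.
\end{proof}

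We need two results about metrics.
\begin{itemize}
\item[(M)] (Matveev \cite{Ma}.) On a compact connected Riemannian manifold
of dimension at least $2$, every projective vector field is affine, unless
the sectional curvature is a positive constant.
\item[(KM)] (Kiosak and Matveev \cite{KM}.) Let $h$ be a metric on a
connected manifold of dimension at least $3$, such that
$\dim\Sol([h],\nabla^h)\ge3$. Then there is a constant $B$ such that every
solution $L$ of \eqref{E} satisfies $N=\mu h+B\,h(L\cdot,\cdot)$ and
$d\mu=2B\lambda$ for some function $\mu$.
\end{itemize}

\begin{thm}\label{lich}
Let $(M,c,D)$ be a compact connected Weyl manifold of Riemannian signature
and dimension $n\ge3$.
\begin{enumerate}
\item If $D$ is not closed, every projective transformation is affine.
\item In general, every projective vector field is affine, unless $D$ is
the Levi-Civita connection of a metric in $c$ of constant positive
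curvature.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\varphi$ be projective and not affine. Then $\varphi^*(c,D)$ falls
under case 3 of Theorem \ref{main}. By Proposition \ref{pencil}, $\Sol$ is
spanned by $\Id$ and a solution $K$ of rank at most one, which we can scale
so that $f\ge0$ and $\max f=1$. Apply Lemma \ref{mob} with $L=K$. Since
$\varphi^*K$ has rank at most one, $m(0)=0$. So
$f\circ\varphi=m_s\circ f$ with $s\ne0$, and $D$ is exact by Proposition
\ref{pole}. This is a contradiction.

(2) By (1) and (M), it remains to treat the case where $D$ is closed and
not exact. Suppose that $\varphi_\tau$ is the flow of a non-affine
projective vector field. The forms $\varphi_\tau^*\theta-\theta$ are exact.
By \eqref{alpha}, each $\varphi_\tau^*(c,D)$ is therefore given by a
positive definite element of $\Sol$. In particular, $\Sol$ contains a
non-parallel element $L$.

\smallskip
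{\em Step 1: $\dim\Sol=2$.} Otherwise (KM) applies to a parallel metric $h$
on the universal cover. Some deck transformation multiplies $h$ by a
constant different from $1$, and it preserves $L$ and $N$. Since $L$ is not
scalar, the trace-free part of $N=\mu h+B\,h(L\cdot,\cdot)$ shows that
$B=0$. Then $\mu$ is constant and $\mu h$ is invariant, so $\mu=0$. Thus
$\lambda$ is parallel. It vanishes at a maximum of $\tr L$, so $\lambda=0$,
a contradiction.

We normalize $L$ as in Lemma \ref{mob}, and denote its eigenvalues by
$\rho_1\le\dots\le\rho_n$. Since $\varphi_\tau=\varphi_{\tau/2}^2$, the
homography of $\varphi_\tau$ is increasing. Hence
$\rho_i\circ\varphi_\tau=m_{s(\tau)}\circ\rho_i$. Some $\rho_i$ takes a
value in $(0,1)$, so $s(\tau)$ is continuous, and it is not constant. Fix
$\varphi=\varphi_\tau$ with $s(\tau)<0$.

\smallskip
{\em Step 2: exactly one $\rho_i$ is non-constant.} The polynomial $I(t)$
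of Lemma \ref{int} is the characteristic polynomial of the compression of
$L$ to $X^\perp$, so its roots interlace the $\rho_i$. Consequently,
$\rho_i(y)\le\rho_{i+1}(z)$ whenever $y$ and $z$ are joined by a geodesic.

Suppose that $0<\rho_i(x)\le\rho_{i+1}(x)<1$ at some point $x$, and let $z$
be an accumulation point of the sequence $\varphi^j(x)$. Then
$\rho_{i+1}(z)=0$, so $\rho_i=0$ near $z$. This is impossible, because
$\rho_i(\varphi^j(x))>0$. So at each point at most one eigenvalue, counted
with multiplicity, lies in $(0,1)$.

If $\rho_i$ is non-constant, there is thus a non-empty open set on which
$0$ has multiplicity exactly $i-1$ and $1$ has multiplicity exactly $n-i$.
By Lemma \ref{int}(2), a constant having multiplicity $l\ge2$ on an open
set has multiplicity at least $l$ everywhere. Suppose that $\rho_i$ and
$\rho_j$ are both non-constant, with $i<j$. If $n-i\ge2$, the eigenvalue
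$1$ gives a contradiction. Otherwise $j-1=n-1\ge2$, and the eigenvalue $0$
gives one.

The eigenvalues of $L$ are therefore $0$ ($a$ times), $1$ ($b$ times) and
one smooth function $\rho=\tr L-b$, with $a+b=n-1$. If $b=0$ or $a=0$, then
Proposition \ref{pole} applies to $L$ or to $\Id-L$ respectively, and $D$
is exact. So we may assume that $a,b\ge1$. Put $U=\{0<\rho<1\}$.

\smallskip
{\em Step 3: $\theta$ is exact on $U$.} The set of critical values of
$\rho$ in $(0,1)$ is invariant under all $m_{s(\tau)}$, so it is empty by
Sard's theorem. Thus $\rho:U\to(0,1)$ is a proper submersion, and hence a
trivial fibre bundle.

By Lemma \ref{eig}, $\lambda^\sharp$ is an eigenvector of $L$ on $U$.
Taking $v=\lambda^\sharp$ in \eqref{ric} shows that
$N(X,\lambda^\sharp)=0$ for every $X\in\ker\lambda=\ker d\rho$. The metric
$\hat g=|\lambda|_g^2\,g$ satisfies
$D_X\hat g=2N(X,\lambda^\shar)g$, so its Lee form vanishes along the level
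sets of $\rho$. This form is closed, and every loop in $U$ is freely
homotopic to a loop in a level set. So it is exact, and so is $\theta|_U$.

\smallskip
{\em Step 4: every loop in $M$ is freely homotopic to a loop in $U$.}
Decompose a unit vector as $X=X_0+X_\rho+X_1$ according to the eigenvalues.
Then $I(t)=t^{a-1}(t-1)^{b-1}J(t)$, where $J$ is a polynomial with
$$J(0)=\rho\,|X_0|^2,\qquad J(1)=(1-\rho)|X_1|^2 .$$
So a geodesic starting in $U$ with $X_0\ne0$ and $X_1\ne0$ stays in $U$.
Hence, if $x\in U$ lies in a convex open set, the segment from $x$ to $y$
is contained in $U$ for all $y$ in a dense open subset of that set. It
follows that $\bar U$ is open, so $U$ is dense. It also follows that any
loop can be deformed into a broken geodesic in $U$, by choosing its
vertices generically one after the other.

By Steps 3 and 4, all periods of $\theta$ vanish. So $D$ is exact, which is
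the final contradiction.
\end{proof}

\section{Einstein--Weyl structures and examples}

\subsection{Einstein--Weyl structures}

Let $\Ric^D(Y,Z)$ be the trace of $X\mapsto R_{X,Y}Z$. The structure is
{\em Einstein--Weyl} if the symmetric part of $\Ric^D$ is proportional to
$g$.

\begin{prop}
In the situation of Theorem \ref{main}, assume that $(c,D)$ is
Einstein--Weyl. Then $D'=D$ on the open set where $F\ne0$. If $c$ is
definite and $D$ is not closed, then $D'=D$ on $M$.
\end{prop}

\begin{proof}
We first show that an Einstein--Weyl structure as in Proposition \ref{rank}
is closed. The computation for $D^\circ$ is a case of
\cite[Lemma 6.1]{BM}. Let $T=\partial_t$, and let $Y$ be tangent to the
second factor. The connection $D^\circ$ has Faraday form $F$ and preserves
the line $\R T$, so its curvature acts on this line by the scalar $F$.
Hence its Ricci tensor satisfies $\Ric^\circ(Y,T)=F(T,Y)$. The first
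Bianchi identity gives
$$\Ric^\circ(T,Y)-\Ric^\circ(Y,T)=-nF(T,Y).$$
So the symmetric part of $\Ric^\circ$ takes the value
$\frac{2-n}2F(T,Y)$ on $(T,Y)$.

Modulo multiples of $g$, we have
$\Ric^D=\Ric^\circ-(n-2)(D^\circ\kappa-\kappa\otimes\kappa)$. The last
tensor is symmetric. It vanishes on $(Y,T)$, because $\kappa$ depends only
on $t$ and $D^\circ_YT=0$. The Einstein--Weyl condition thus gives
$F(T,Y)=0$, that is, $F=0$.

Applying Theorem \ref{main} to each component of $\{F\ne0\}$ now gives the
first claim. For the second, note that in case 3 we would have $F=0$ on
$\{f\ne0\}$, and this set is dense by Proposition \ref{pencil}.
\end{proof}

\subsection{Compact and non-compact examples}

Case 3 of Theorem \ref{main} does occur on compact manifolds. One can use
\eqref{nf} on $S^1\times Y$, with $f$ positive and non-constant. One can
also use it on $S^n$, with $f=\sin^2t$, the round metric $h$ on $S^{n-1}$,
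and $u$ vanishing near the poles.

Compactness is needed in Theorem \ref{lich}. Let $h$ be Euclidean, let
$w=w(t-y_1)$ with $w''\ne0$, and consider for $t>0$ and $s\ge0$ the metrics
$$g_s=\frac{e^{2w}}{(t+s)^2}\,dt^2+\frac{h}{t+s},$$
all with Lee form $-d_yw$. By Proposition \ref{rank}, these Weyl structures
are given by $\Id+(s/t)P$ with respect to the one with $s=0$. They are
therefore equivalent, non-closed, and have distinct connections. The flow
of $\partial_t+\partial_{y_1}$ pulls $g_0$ back to $g_s$ and preserves the
Lee form. So this vector field is projective and not affine.

\subsection{Lorentzian dimension 3}

On $\{(x,y,z)\in\R^3: x,y>0\}$, put $\rho=e^{xy}$ and
$$g=2(\rho-1)\,dx\,dz+\rho\,dx^2+\frac{(\rho-1)^2}{\rho}\,e^{-2yz}dy^2,
\qquad \theta=y\,dz+\tfrac12(y\,dx-x\,dy).$$
Define $L$ by $L\partial_x=\rho(\partial_x+\partial_z)$,
$L\partial_z=\rho\,\partial_z$ and $L\partial_y=\partial_y$. A direct
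computation shows that $L$ is self-adjoint and satisfies \eqref{tw} with
$$\alpha=x\,dy,\qquad \lambda=y\rho\,dx-\tfrac12x\,dy .$$
(On the surfaces $y=\mathrm{const}$ it is convenient to use the coordinate
$w=e^{yz}\sqrt{\rho-1}$. The induced connection is then the Levi-Civita
connection of $\rho w\,dx\,dw$, and
$L=\rho\,\Id+y\rho w\,dx\otimes\partial_w$.) By \eqref{alpha}, the
resulting equivalent pair has $F'-F=2\,dx\wedge dy\ne0$. The assumption on
the signature in dimension $3$ can therefore not be removed from
Proposition \ref{same} or Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BM} {\sc F. Belgun, A. Moroianu}, {\sl Weyl-parallel forms,
conformal products and Einstein-Weyl manifolds}, Asian J. Math. {\bf 15},
499--520 (2011); arXiv:0901.3647.

\bibitem{BKM} {\sc A. Bolsinov, V. Kiosak, V. Matveev}, {\sl A Fubini
theorem for pseudo-Riemannian geodesically equivalent metrics}, J. London
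Math. Soc. {\bf 80}, 341--356 (2009).

\bibitem{BoM} {\sc A. Bolsinov, V. Matveev}, {\sl Local normal forms for
geodesically equivalent pseudo-Riemannian metrics}, Trans. Amer. Math. Soc.
{\bf 367}, 6719--6749 (2015).

\bibitem{Di} {\sc A. Dikarev}, {\sl On holonomy of Weyl connections in
Lorentzian signature}, arXiv:2005.08166.

\bibitem{DE} {\sc M. Dunajski, M. Eastwood}, {\sl Metrisability of
three-dimensional path geometries}, Eur. J. Math. {\bf 2}, 809--834 (2016).

\bibitem{EM} {\sc M. Eastwood, V. Matveev}, {\sl Metric connections in
projective differential geometry}, IMA Vol. Math. Appl. {\bf 144}, 339--350
(2008).

\bibitem{EPS} {\sc J. Ehlers, F. Pirani, A. Schild}, {\sl The geometry of
free fall and light propagation}, in: General Relativity, Clarendon Press,
Oxford, 63--84 (1972).

\bibitem{Gr} {\sc J. Grabbe}, {\sl On the holonomy groups of Weyl
manifolds}, arXiv:1410.4253.

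\bibitem{KM} {\sc V. Kiosak, V. Matveev}, {\sl Proof of the projective
Lichnerowicz conjecture for pseudo-Riemannian metrics with degree of
mobility greater than two}, Comm. Math. Phys. {\bf 297}, 401--426 (2010).

\bibitem{LC} {\sc T. Levi-Civita}, {\sl Sulle trasformazioni delle
equazioni dinamiche}, Ann. Mat. Pura Appl. {\bf 24}, 255--300 (1896).

\bibitem{Mk} {\sc O. Makhmali}, {\sl Weyl metrizability of 3-dimensional
projective structures and CR submanifolds}, preprint.

\bibitem{Ma} {\sc V. Matveev}, {\sl Proof of the projective
Lichnerowicz-Obata conjecture}, J. Differential Geom. {\bf 75}, 459--502
(2007).

\bibitem{MS} {\sc V. Matveev, E. Scholz}, {\sl Light cone and Weyl
compatibility of conformal and projective structures}, Gen. Relativity
Gravitation {\bf 52}, article 66 (2020).

\bibitem{MT} {\sc V. Matveev, P. Topalov}, {\sl Trajectory equivalence and
corresponding integrals}, Regul. Chaotic Dyn. {\bf 3}, 30--45 (1998).

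\bibitem{Me1} {\sc T. Mettler}, {\sl Weyl metrisability of two-dimensional
projective structures}, Math. Proc. Cambridge Philos. Soc. {\bf 156},
99--113 (2014).

\bibitem{Me2} {\sc T. Mettler}, {\sl Geodesic rigidity of conformal
connections on surfaces}, Math. Z. {\bf 281}, 379--393 (2015).

\bibitem{NO} {\sc T. Nagano, T. Ochiai}, {\sl On compact Riemannian
manifolds admitting essential projective transformations}, J. Fac. Sci.
Univ. Tokyo Sect. IA {\bf 33}, 233--246 (1986).

\bibitem{Si} {\sc N. Sinyukov}, {\it Geodesic mappings of Riemannian
spaces}, Nauka, Moscow (1979).

\bibitem{W} {\sc H. Weyl}, {\sl Zur Infinitesimalgeometrie: Einordnung der
projektiven und der konformen Auffassung}, Nachr. Ges. Wiss. G\"ottingen,
99--112 (1921).

\bibitem{Z} {\sc A. Zeghib}, {\sl On discrete projective transformation
groups of Riemannian manifolds}, Adv. Math. {\bf 297}, 26--53 (2016).

\end{thebibliography}

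\providecommand{\shar}{\sharp}
\end{document}
```

Typographical correction: in Step 3 of the proof of Theorem 5.3, `\shar` should be `\sharp`, so that the formula reads $D_X\hat g=2N(X,\lambda^\sharp)\,g$.
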